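\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{{\rm tr}}
\newcommand{\om}{\omega}
\newcommand{\vth}{\vartheta}
\newcommand{\bv}{{\bar v}}
\newcommand{\tv}{{\tilde v}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\mT}{{\mathcal T}}
\newcommand{\sK}{{\sf K}}
\newcommand{\sU}{{\sf U}}
\newcommand{\cR}{{\check R}}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newtheorem{theor}{Theorem}[section]
\newtheorem{predl}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\scriptstyle\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf Elliptic ${\rm BC}_n$ Ruijsenaars-van Diejen model:\\[2mm]
relation to a ${\rm GL}_{2n}$ gyrostat\\[2mm]
and commuting boundary transfer matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

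\begin{abstract}
We show that the elliptic ${\rm BC}_n$ Ruijsenaars-van Diejen model, for any $n$ and with all nine coupling constants, is governed by the reflection equation with the non-dynamical Baxter-Belavin $R$-matrix of ${\rm GL}_{2n}$. An IRF-Vertex gauge transformation turns a $2n\times2n$ Lax matrix of the model into the product of a constant $K$-matrix and the Lax matrix of a single relativistic gyrostat. The change of variables is explicit, the gyrostat variables have closed quadratic Poisson brackets, and the Hamiltonian is linear in them. The construction extends to the quantum level, where the van Diejen operator is the first member of a commuting family of transfer matrices. The four-constant one-body correspondence of Mostovskii and Zotov is a special case. We also prove that the mixed brackets of their two coupled gyrostats, which they left open, generically do not close polynomially.
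\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The subject of this paper is the $n$-body elliptic Ruijsenaars-van Diejen model \cite{vD}. Let $\{p_i,q_k\}=\delta_{ik}$ for $i,k\le n$. Put $N=2n$ and extend the indices to $1,\dots,N$ by $\bar j=j\pm n$, $q_{\bar j}=-q_j$, $p_{\bar j}=-p_j$. The Hamiltonian is
\begin{equation}\label{H}
\begin{gathered}
H=\sum_{j=1}^N A_j\,\bv(\bar\eta,q_j)e^{p_j/c}+2\sum_{a=0}^3\nu_a\bar\nu_a\prod_{i=1}^n\big(\wp(\mu)-\wp(q_i+\om_a)\big),\\
A_j=v(\eta,q_j)\prod_{l\ne j,\bar j}\phi(\mu,q_j-q_l).
\end{gathered}
\end{equation}
Here $\om_a=0,\frac12,\frac{1+\tau}2,\frac\tau2$ are the half-periods of $\Gamma=\mZ+\tau\mZ$, $\om_a'=\partial_\tau\om_a$, and
\begin{equation}\label{v}
v(z,x|\nu)=\sum_{a=0}^3\nu_ae^{4\pi iz\om'_a}\phi(2z,x+\om_a),\qquad
\phi(z,x)=\frac{\vth'(0)\vth(z+x)}{\vth(z)\vth(x)},
\end{equation}
with $\vth$ the odd Jacobi theta function. We write $v=v(\cdot,\cdot|\nu)$ and $\bv=v(\cdot,\cdot|\bar\nu)$. Up to rescalings of $\nu$ and $\bar\nu$, the constants $\mu,\eta,\bar\eta,\nu_a,\bar\nu_a$ give nine couplings. The quantum Hamiltonian, in the form used in \cite{KH,Ch}, is
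\begin{equation}\label{Hq}
\hat H=\sum_{j=1}^NA_j\Big(\bv\big(\bar\eta,q_j+\tfrac\hbar2\big)D_j-\bv\big(\xi,q_j+\tfrac\hbar2\big)\Big),\qquad \xi=-\eta-(n-1)\mu,
\end{equation}
where $D_j$ is the shift $q_j\to q_j+\hbar$, $q_{\bar j}\to q_{\bar j}-\hbar$.

Y. Komori and K. Hikami proved the integrability of this model \cite{KH}, and O. Chalykh found a Lax matrix for it \cite{Ch}. In type A more is known. K. Hasegawa realized the Ruijsenaars operators as transfer matrices for the Baxter-Belavin $R$-matrix \cite{Ha}, and the classical model is gauge equivalent to a relativistic top \cite{LOZ14}. For ${\rm BC}_n$, dynamical $r$-matrices were found in special hyperbolic \cite{AR} and rational \cite{Pu} cases. We are not aware of an $r$-matrix structure for (\ref{H}) with $n>1$.

For $n=1$, A. Mostovskii and A. Zotov \cite{MZ} identified the four-constant model with the relativistic Zhukovsky-Volterra gyrostat of \cite{LOZ05}. They wrote the eight-constant model as two coupled gyrostats, whose mixed brackets remained unknown, and obtained the seven-constant model from an open XYZ chain. E. Rains and S. Ruijsenaars \cite{RR} showed that the quantum one-body Hamiltonian is quadratic in Sklyanin's generators. In the recent paper \cite{MZ2} the eight-constant operator is written linearly in the generators of a Sklyanin-type algebra. All these results concern one particle.

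{\bf Purpose of the paper.} We establish the gyrostat description for every $n$ and all nine couplings, at both the classical and the quantum level. The central object is an $N\times N$ matrix $\hat U(z)$ of difference operators in $q_1,\dots,q_n$ that solves the reflection equation with the Baxter-Belavin $R$-matrix (Theorem \ref{thRE}). Its classical limit $U(z)$ is the Lax matrix of a relativistic top plus a constant matrix, and for this reason we call it a gyrostat. The Lax matrix of (\ref{H}) is gauge equivalent to $K^+(z)U(z)$ with a constant $K$-matrix $K^+$ (Theorem \ref{thG}), and the change of variables is Poisson (Theorem \ref{thP}).

In Section \ref{s5} we prove that the transfer matrix $\tr\,K^+\hat U$ gives (\ref{Hq}), that the classical spectral invariants contain $n$ independent integrals in involution, and that fused transfer matrices quantize them to commuting operators. Integrability itself is known; what is new is its derivation from a non-dynamical $R$-matrix. Section \ref{s6} recovers the case of \cite{MZ} and treats the mixed brackets.

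We rely on several earlier ideas. The realization of $R$- and $K$-matrices on theta functions is due to \cite{SU,FP,KH2} and was recently revisited in \cite{MMZ}. The definition of $\hat U$ combines Hasegawa's factorized $L$-operator with the second factor of Chalykh's Lax matrix. The choice of singularities was guided by Rains's geometry of symmetric elliptic difference equations \cite{Ra}. The commutativity proof follows E. Sklyanin \cite{Skl}, with fusion as in \cite{MN}. For $n>1$ we do not compare our Lax matrix and higher operators term by term with those of \cite{Ch,KH}.

\section{Elliptic ${\rm BC}_n$ Ruijsenaars-van Diejen model}

\subsection{Notations}
We assume that $\hbar,\mu,2\eta,2\bar\eta\notin\Gamma$ and that the vectors $\nu,\bar\nu$ are nonzero. Until Section \ref{exc} we also assume $2\xi,\,2(\eta-\mu)\notin\Gamma$. The classical limit means $\hbar\to0$ and $D_j\to e^{p_j/c}$, with coefficients written to the left of the shifts. In this limit $[\,\cdot\,,\cdot\,]/\hbar\to c\{\,\cdot\,,\cdot\,\}$.

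A function has {\it type} $m$ if $f(x+1)=f(x)$ and $f(x+\tau)=e^{-2\pi im}f(x)$. An entire function of type $m\notin\Gamma$ vanishes. Put $\gamma=\vth'(0)/\vth(\mu)$ and $\tv=v(\cdot,\cdot|\tilde\nu)$, where
\[
\tilde\nu_a=\tfrac12\gamma^{N-2}e^{-4\pi i\eta\om'_a}\,v\big(\eta,-\om_a-\tfrac\mu2\big).
\]
Then
\begin{equation}\label{tv}
\tv\big(\eta-\mu,x+\tfrac\mu2\big)=-\gamma^{N-1}\frac{\vth(2x)}{\vth(2x+\mu)}\,v(\eta,x),
\end{equation}
because both sides have type $2(\eta-\mu)$ and the same simple poles and residues.

\begin{predl}\label{pH}
The classical limit $H_0$ of (\ref{Hq}) differs from (\ref{H}) by a constant.
\end{predl}
\begin{proof}
The function $W=-\sum_jA_j\bv(\xi,q_j)$ is invariant under signed permutations of $q_1,\dots,q_n$. It is elliptic in $q_1$, since $\eta+\xi+(n-1)\mu=0$. Its poles on $q_1=\pm q_k$ are at most simple, so they are absent by symmetry.

At $q_1=-\om_a+\varepsilon$ only the terms $j=1,\bar1$ are singular. By (\ref{A1}) and (\ref{A2}), each has the leading part
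\[
-\nu_a\bar\nu_a\,\varepsilon^{-2}\,e^{4\pi i(\eta+\xi+(n-1)\mu)\om'_a}\prod_{k=2}^n\big(\wp(\mu)-\wp(q_k+\om_a)\big),
\]
and the exponential equals $1$. An even elliptic function has no residues at half-periods. Hence $W$ minus the potential in (\ref{H}) is independent of $q_1$, and by symmetry it is constant.
\end{proof}

\subsection{Lax matrix}
Let $\Psi(x)=\prod_{l=1}^N\vth(x-q_l)$. Define $\mL(z)=L(z)\bar L(z)$ by
\begin{equation}\label{L}
\begin{aligned}
L_{\bar jk}(z)&=\tv\big(\eta-\mu,q_j+\tfrac\mu2\big)\,\phi(z+\xi,q_j-q_k+\mu)\,\frac{\Psi(q_j+\mu)}{\Psi'(q_k)}-\tv\big(z,q_j+\tfrac\mu2\big)\delta_{\bar jk},\\
\bar L_{jk}(z)&=\bv(z,q_j)\delta_{jk}-\bv(\bar\eta,q_j)e^{p_j/c}\delta_{\bar jk}.
\end{aligned}
\end{equation}
Theorem \ref{thI} will show that this is a Lax matrix for (\ref{H}). For $n=1$ it reduces to Chalykh's matrix, see Section \ref{s6}.

\section{$R$-matrix and $K$-matrices}\label{s3}
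The material of this Section is essentially known \cite{SU,FP,KH2,RT}. We fix the conventions and include short proofs.

\subsection{Operators on theta functions}
Let $\Theta_u$ be the $N$-dimensional space of entire functions with
\[
f(x+1)=f(x),\qquad f(x+\tau)=e^{-2\pi i(Nx+n\tau+u)}f(x).
\]
The reflection $(sf)(x)=f(-x)$ maps $\Theta_u$ to $\Theta_{-u}$. The translation $e^{\delta\partial_x}$ maps $\Theta_u$ to $\Theta_{u+N\delta}$. We identify $V=\Theta_0$ with $\Theta_u$ by $e^{u\partial_x/N}$.

Let $x_1,\dots,x_N$ be distinct modulo $\Gamma$, and let $u'=u+\sum_lx_l\notin\Gamma$. Then every $f\in\Theta_u$ equals $\sum_jf(x_j)\ell_j$, where
\begin{equation}\label{ell}
\ell_j(x)=\phi(u',x-x_j)\frac{\Pi(x)}{\Pi'(x_j)},\qquad \Pi(x)=\prod_l\vth(x-x_l).
\end{equation}
Indeed, $\ell_j\in\Theta_u$ and $\ell_j(x_k)=\delta_{jk}$.

On functions of $(x,y)$, with $\sigma$ exchanging $x$ and $y$, consider
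\begin{equation}\label{BK}
B(z)=\phi(z,y-x)+\phi(\hbar,x-y)\sigma,\qquad
\sK(z|\kappa,\nu)=v(z,x|\nu)-v(\kappa,x|\nu)s.
\end{equation}
These operators act as follows:
\begin{equation}\label{maps}
B(u_1-u_2):\Theta_{u_1}\otimes\Theta_{u_2-\hbar}\to\Theta_{u_2}\otimes\Theta_{u_1-\hbar},\qquad
\sK(z|\kappa,\nu):\Theta_{\kappa-z}\to\Theta_{\kappa+z}.
\end{equation}
The multipliers are immediate, and the poles of $Bf$ cancel at $x=y$. The poles of $\sK f$ cancel by (\ref{A2}), because $f(\om_a)=e^{-4\pi iu\om_a'}f(-\om_a)$ for $f\in\Theta_u$ and even $N$.

By (\ref{A1})--(\ref{A3}), $B(-z)B(z)=\wp(\hbar)-\wp(z)$, and $\sK(-z)\sK(z)$ is a function of $z$ alone, not identically zero if $\nu\neq0$. On functions of three variables $B$ satisfies the Yang-Baxter equation \cite{SU}
\begin{equation}\label{YB}
B_{12}(w)B_{23}(z+w)B_{12}(z)=B_{23}(z)B_{12}(z+w)B_{23}(w).
\end{equation}

\begin{lemma}[\cite{KH2}]\label{lKH}
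For all $\kappa,\nu,\hbar$,
\begin{equation}\label{REf}
B(z-w)\sK(z)B(z+w)\sK(w)=\sK(w)B(z+w)\sK(z)B(z-w).
\end{equation}
That is, the two sides have equal coefficients at each of the eight elements of the group generated by $s$ and $\sigma$.
\end{lemma}
A verification is given in the Appendix.

\subsection{Matrix form}
Under the identifications with $V$, the maps (\ref{maps}) become $K(z|\kappa,\nu)\in{\rm End}\,V$ and $\cR(u_1-u_2)\in{\rm End}\,V^{\otimes2}$. Explicitly, with $d=x-y+(z-\hbar)/N$,
\begin{equation}\label{cR}
(\cR(z)F)(x,y)=\phi(z,-d)F\big(x+\tfrac zN,y-\tfrac zN\big)+\phi(\hbar,d)F\big(y+\tfrac\hbar N,x-\tfrac\hbar N\big).
\end{equation}
Applying (\ref{REf}) to $\Theta_{\kappa-w}\otimes\Theta_{\kappa-z-\hbar}$, we see that $X=K$ solves the reflection equation
\begin{equation}\label{RE}
\cR(z-w)X_1(z)\cR(z+w)X_1(w)=X_1(w)\cR(z+w)X_1(z)\cR(z-w).
\end{equation}

Take the basis $f_k(x)=\sum_{m\in k+N\mZ}e^{\pi i\tau m^2/N+2\pi imx}$ of $V$. The operators $Q=e^{\partial_x/N}$ and $\Lambda=e^{2\pi ix+\pi i\tau/N}e^{\tau\partial_x/N}$ act by $Qf_k=e^{2\pi ik/N}f_k$ and $\Lambda f_k=f_{k+1}$. Put $T_\alpha=Q^{\alpha_1}\Lambda^{\alpha_2}$, and let $P$ be the permutation of the two factors.

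\begin{lemma}\label{lR}
The matrix $R^\hbar_{12}(z)=P\cR(z)$ is the Baxter-Belavin $R$-matrix
\begin{equation}\label{R}
R^\hbar_{12}(z)=\frac1N\sum_{\alpha\in\mZ_N^2}\varphi_\alpha(z)\,T_\alpha^{-1}\otimes T_\alpha,\qquad
\varphi_\alpha(z)=e^{2\pi i\alpha_2z/N}\phi\Big(z,\frac{\hbar+\alpha_1+\alpha_2\tau}N\Big).
\end{equation}
The kernel of $\cR(-\hbar)$ consists of the symmetric tensors. For every $X\in{\rm End}\,V$,
\begin{equation}\label{cross}
\tr_2\big(\cR(-z-N\hbar)X_1\cR(z)\big)=\rho\,\tr X,\qquad\rho=\vth'(0)^2/\vth(\hbar)^2.
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{cR}), $R^\hbar$ has only simple poles, located on $\Gamma$, with residue $P$ at $0$, and
\begin{equation}\label{qp}
R^\hbar(z+1)=Q_1^{-1}R^\hbar(z)Q_1,\qquad R^\hbar(z+\tau)=e^{-2\pi i\hbar/N}\Lambda_1^{-1}R^\hbar(z)\Lambda_1.
\end{equation}
An entire matrix with these multipliers vanishes, as one sees by expanding it in the $T_\alpha$. The sum (\ref{R}) has the same multipliers and residue, which proves (\ref{R}). The kernel is read off from (\ref{cR}).

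Next, $\tr_2(\cR(z')(T_\beta)_1\cR(z))=N^{-1}\Sigma_\beta T_\beta$ with $\Sigma_\beta=\sum_\alpha\varphi_\alpha(z)\varphi_{\alpha+\beta}(z')$. As a function of $\hbar$, $\Sigma_\beta$ has type $m=(z+z')/N$, poles only on $\Gamma$, and the form $N^2\delta_{\beta0}\hbar^{-2}+O(\hbar^{-1})$ near $0$. Therefore
\[
\Sigma_\beta=-N^2\delta_{\beta0}\,\partial_\hbar\phi(m,\hbar)+C\phi(m,\hbar)
\]
with $C$ independent of $\hbar$. Setting $\hbar=-m$ gives (\ref{cross}).
\end{proof}

The classical $r$-matrix is defined by $R^\hbar_{12}(z)=\hbar^{-1}+r_{12}(z)+O(\hbar)$. Near $z=0$ we write $r_{12}(z)=P/z+r_{12}^{(0)}+O(z)$.

\section{Gauge equivalence and change of variables}

\subsection{The operator $\hat U(z)$}
From now on $x_j=q_j+\hbar/2$, and $\ell_j$ is the basis (\ref{ell}) of $\Theta_{\xi+z}$ for these nodes, so that $u'=z+\xi+n\hbar$. Let $F(x;q)$ belong to $\Theta_{\xi-z}$ in $x$ and be meromorphic in $q$. Define
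\begin{equation}\label{U}
(\sU(z)F)(x;q)=\sum_{j=1}^N\ell_j(x)\Big(\bv(z,x_j)F(x_j;q)-\bv(\bar\eta,x_j)F(-x_j;q+\hbar\epsilon_j)\Big),
\end{equation}
where $q\to q+\hbar\epsilon_j$ is the shift $D_j$. After the identifications with $V$ this is an $N\times N$ matrix $\hat U(z)$ of difference operators. We denote its classical limit by $U(z)$.

We use two constant matrices:
\[
K^-(z)=K(z|\xi,\bar\nu),\qquad K^+(z)=K(-z-n\hbar\,|\,\mu-\eta,\tilde\nu).
\]
In classical formulas $K^+$ is taken at $\hbar=0$. For $f\in\Theta_{\xi-z}$ the function $\sK(z|\xi,\bar\nu)f$ lies in $\Theta_{\xi+z}$, so it equals its own interpolant. Hence
\begin{equation}\label{UK}
\big(\sU(z)-\sK(z|\xi,\bar\nu)\big)f=\sum_j\ell_j\,f(-x_j)\,\hat Y_j,\qquad
\hat Y_j=\bv(\xi,x_j)-\bv(\bar\eta,x_j)D_j.
\end{equation}
Since $\mu-\eta-\xi=n\mu$, the matrix $K^+(z)$, viewed as a map $\Theta_{\xi+z}\to\Theta_{\xi-z}$, is
\[
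\sK^+=e^{(\hbar-\mu)\partial_x/2}\;\sK(-z-n\hbar\,|\,\mu-\eta,\tilde\nu)\;e^{(\hbar+\mu)\partial_x/2}.
\]
Using $\tv(-z,-x)=-\tv(z,x)$, we obtain
\begin{equation}\label{Kp}
(\sK^+G)(-x_j)=\tv\big(\eta-\mu,q_j+\tfrac\mu2\big)G(x_j+\mu)-\tv\big(z+n\hbar,q_j+\tfrac\mu2\big)G(x_{\bar j}).
\end{equation}

\subsection{Gauge transformation}
The IRF-Vertex matrix is $g(u)_{jk}=f_k(q_j+u/N)$. For generic $q$ it is invertible exactly when $u\notin\Gamma$.

\begin{theor}\label{thG}
The Lax matrix (\ref{L}) satisfies
\begin{equation}\label{gauge}
g(\xi-z)^{-1}\mL(z)\,g(\xi-z)=K^+(z)U(z),
\end{equation}
and $U(z)$ has the gyrostat form
\begin{equation}\label{gyr}
U(z)=\tr_2\big(R_{12}^{-2\xi}(z+\xi)\,S_2s_2\big)\,s+K^-(z).
\end{equation}
Here $S\in{\rm End}\,V$ is the rank one matrix given by the change of variables
\begin{equation}\label{S}
Sf=\Psi\cdot\sum_{j=1}^N\frac{\bv(\xi,q_j)-\bv(\bar\eta,q_j)e^{p_j/c}}{\Psi'(q_j)}\,f\Big(\frac\xi n-q_j\Big),\qquad f\in V.
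\end{equation}
At generic points $S$ determines $(p,q)$ locally.
\end{theor}
\begin{proof}
The matrix $g(u)$ evaluates elements of $\Theta_u$ at the points $q_j$. Thus the classical limits of (\ref{U}) and (\ref{Kp}) read
\[
\bar L(z)=g(\xi+z)U(z)g(\xi-z)^{-1},\qquad L(z)=g(\xi-z)K^+(z)g(\xi+z)^{-1}.
\]
This gives (\ref{gauge}).

Let $Y$ be the diagonal matrix of the classical limits of $\hat Y_j$. By (\ref{UK}),
\[
(U(z)-K^-(z))\,s=g(z+\xi)^{-1}\,Y\,g(z-\xi).
\]
We have $g(u+1)=g(u)Q$ and $g(u+\tau)={\rm diag}\big(e^{-2\pi i(q_j+u/N)-\pi i\tau/N}\big)g(u)\Lambda$. So the right-hand side has the multipliers (\ref{qp}) with $\hbar$ replaced by $-2\xi$. Its only poles are simple and lie on $-\xi+\Gamma$. By (\ref{ell}), the residue at $-\xi$ is $Ss$. These properties determine the matrix, and (\ref{gyr}) follows.

Finally, the image of $S$ is the line $\mC\Psi$, whose zeros are the $q_j$. Once $q$ is known, $S$ determines $Y$, because $g(-2\xi)$ is invertible. It therefore determines all $e^{p_j/c}$.
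\end{proof}

\subsection{Quantum reflection equation}
In the next theorem $\xi$ may be any complex number.

\begin{theor}\label{thRE}
The matrix $X=\hat U$ satisfies the reflection equation (\ref{RE}).
\end{theor}
\begin{proof}
We must prove (\ref{REf}), with $\sU$ in place of $\sK$, on functions $F(x,y;q)$ that lie in $\Theta_{\xi-w}\otimes\Theta_{\xi-z-\hbar}$. Here $\sU$ acts on $x$ and $q$. We take $q,z,w$ generic.

{\it Step 1: evaluation points.} Call a triple ${\bf a}=(q;i,j)$, $1\le i,j\le N$, a state. Put
\[
\pi({\bf a})=\big(q_i+\tfrac\hbar2,\;q_j+\tfrac\hbar2+\hbar\delta_{ij}\big),\qquad F[{\bf a}]=F(\pi({\bf a});q).
\]
Both sides of the equation take values in $\Theta_{\xi+w}\otimes\Theta_{\xi+z-\hbar}$. An element of this space is determined by its values at the $N^2$ points $\pi(q;i,j)$: interpolate in $y$ for each fixed $i$, and then in $x$. So it suffices to compare the two sides at states.

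{\it Step 2: action on states.} Define two involutions
\[
s(q;i,j)=(q+\hbar\epsilon_i;\bar i,j),\qquad\sigma(q;i,j)=(q;j,i).
\]
For $q'=q+\hbar\epsilon_i$ we have
\begin{equation}\label{cons}
q'_k+\hbar\delta_{\bar ik}=q_k+\hbar\delta_{ik}\qquad\hbox{for all }k.
\end{equation}
Let $\pi({\bf a})=(x,y)$. Then $\pi(s{\bf a})=(-x,y)$ by (\ref{cons}), and $\pi(\sigma{\bf a})=(y,x)$ if $i\ne j$. Therefore
\begin{equation}\label{st}
\begin{aligned}
(\sU(z)F)[{\bf a}]&=\bv(z,x)F[{\bf a}]-\bv(\bar\eta,x)F[s{\bf a}],\\
(B(z)F)[{\bf a}]&=\phi(z,y-x)F[{\bf a}]+\phi(\hbar,x-y)F[\sigma{\bf a}].
\end{aligned}
\end{equation}
The second formula also holds for $i=j$, because then $\phi(\hbar,x-y)=\phi(\hbar,-\hbar)=0$.

{\it Step 3: reduction to Lemma \ref{lKH}.} Let $\mathcal O$ be the orbit of ${\bf a}$ under $s$ and $\sigma$. By (\ref{cons}), the numbers $\lambda_k=q_k+\hbar\delta_{ik}+\hbar\delta_{jk}$ are constant on $\mathcal O$. They are distinct modulo $\hbar\mZ$. Since $\pi(q;i,j)\equiv(\lambda_i+\frac\hbar2,\lambda_j+\frac\hbar2)$ modulo $\hbar\mZ$, the point $\pi(q;i,j)$ determines $i$ and $j$, and then $q$. Thus $\pi$ is injective on $\mathcal O$.

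We may therefore choose a function $G$ on the eight points $(\pm x,\pm y)$, $(\pm y,\pm x)$ such that
\begin{equation}\label{FG}
G(\pi({\bf b}))=F[{\bf b}]\qquad\hbox{for all }{\bf b}\in\mathcal O.
\end{equation}
All coefficients in (\ref{BK}) are finite at these points, as $2x,2y,x\pm y\notin\Gamma$. By (\ref{st}), relation (\ref{FG}) is preserved when $\sU(z)$ is applied to $F$ and $\sK(z|\bar\eta,\bar\nu)$ to $G$. It is also preserved when $B(z)$ is applied to both. Hence the two sides of the required equation at ${\bf a}$ equal the two sides of (\ref{REf}) applied to $G$ at $(x,y)$. These agree by Lemma \ref{lKH}.
\end{proof}

\subsection{Poisson map}
Write $U(z)=S/(z+\xi)+U^{(0)}+O(z+\xi)$. By (\ref{gyr}), $U^{(0)}$ is the sum of the constant matrix $K^-(-\xi)$ and a linear function of $S$ with constant coefficients.

\begin{theor}\label{thP}
With respect to the canonical brackets, $U_1=U_1(z)$ and $U_2=U_2(w)$ satisfy
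\begin{equation}\label{cRE}
c\{U_1,U_2\}=U_1U_2\,r_{21}(z-w)-r_{12}(z-w)U_1U_2+U_2\,r_{12}(z+w)U_1-U_1r_{21}(z+w)U_2.
\end{equation}
The functions (\ref{S}) have closed brackets with quadratic and linear terms:
\begin{equation}\label{SS}
\begin{aligned}
c\{S_1,S_2\}={}&[U^{(0)}_1S_2,P]+S_1S_2\,r^{(0)}_{21}-r^{(0)}_{12}S_1S_2\\
&+S_2\,r_{12}(-2\xi)S_1-S_1r_{21}(-2\xi)S_2.
\end{aligned}
\end{equation}
\end{theor}
\begin{proof}
Substitute $\cR=PR$ into (\ref{RE}) and conjugate by $P$. This gives
\[
R_{12}(z-w)\hat U_1(z)R_{21}(z+w)\hat U_2(w)=\hat U_2(w)R_{12}(z+w)\hat U_1(z)R_{21}(z-w).
\]
The coefficients of $\hat U$ are holomorphic at $\hbar=0$, and the terms of order $\hbar^{-1}$ give (\ref{cRE}). Taking residues at $w=-\xi$ and then at $z=-\xi$ gives (\ref{SS}).
\end{proof}

\section{Boundary transfer matrices}\label{s5}

\subsection{Relation to the Ruijsenaars-van Diejen Hamiltonian}
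\begin{theor}\label{thT}
The transfer matrix equals
\begin{equation}\label{tr}
\tr\big(K^+(z)\hat U(z)\big)=\phi(z+\xi+n\hbar,\mu)\,\hat H+\tr\big(K^+(z)K^-(z)\big).
\end{equation}
In particular, $H_0=\tr(K^+(-\xi)S)$ is linear in the gyrostat variables.
\end{theor}
\begin{proof}
By (\ref{UK}), $\tr\,K^+(\hat U-K^-)=\sum_j(\sK^+\ell_j)(-x_j)\hat Y_j$. We have $\ell_j(x_{\bar j})=0$ and
\[
\ell_j(x_j+\mu)=\phi(z+\xi+n\hbar,\mu)\,\gamma^{1-N}\frac{\vth(2q_j+\mu)}{\vth(2q_j)}\prod_{l\ne j,\bar j}\phi(\mu,q_j-q_l).
\]
So (\ref{Kp}) and (\ref{tv}) give $(\sK^+\ell_j)(-x_j)=-\phi(z+\xi+n\hbar,\mu)A_j$. Since $\hat H=-\sum_jA_j\hat Y_j$, this proves (\ref{tr}). The last claim is the residue of its classical limit at $z=-\xi$.
\end{proof}

\subsection{Classical integrals of motion}
Put $\mT(z)=K^+(z)U(z)$ and $I_k(z)=\tr\wedge^k\mT(z)=\tr\wedge^k\mL(z)$.

\begin{theor}\label{thI}
All $I_k(z)$ Poisson commute with each other and with $H$. For generic $z$, the functions $I_1(z),\dots,I_n(z)$ are independent. The flow of $H$ has the Lax form $\dot\mT=\{H,\mT\}=[\mT,M]$, where
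\[
cM(z)=\tr_2\Big(\big(SK^+(-\xi)\big)_2\,r_{21}(z-\xi)-\big(K^+(-\xi)S\big)_2\,r_{21}(z+\xi)\Big).
\]
\end{theor}
\begin{proof}
Write $K^+_1=K_1^+(z)$ and $K_2^+=K_2^+(w)$. Equation (\ref{cRE}) gives
\[
c\{\mT_1,\mT_2\}=\mT_1\mT_2\,{\sf a}-{\sf d}\,\mT_1\mT_2+\mT_2\,{\sf b}\,\mT_1-\mT_1{\sf c}\,\mT_2,
\]
where
\begin{gather*}
{\sf a}=r_{21}(z-w),\qquad{\sf d}=K_1^+K_2^+r_{12}(z-w)(K_1^+K_2^+)^{-1},\\
{\sf b}=K_1^+r_{12}(z+w)(K_1^+)^{-1},\qquad{\sf c}=K_2^+r_{21}(z+w)(K_2^+)^{-1}.
\end{gather*}
The matrix $K^+(z)^{-1}$ is proportional to $K(z|\mu-\eta,\tilde\nu)$, which solves (\ref{RE}) for all $\hbar$. So it solves (\ref{cRE}) with zero left-hand side, which means ${\sf a}-{\sf d}+{\sf b}-{\sf c}=0$. Consequently
\[
c\{\mT(z),\tr\,\mT(w)^m\}=m\big[\mT(z),\tr_2\big(\mT_2^m({\sf a}-{\sf c})\big)\big].
\]
This proves involutivity, and $H$ is included by Theorem \ref{thT} and Proposition \ref{pH}. The residue at $w=-\xi$ for $m=1$ gives $M$.

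For independence, regard $I_k$ as a Laurent polynomial in $e^{p_1/c},\dots,e^{p_n/c}$ with the lexicographic order. By the Cauchy-Binet formula, each term contains at most $k$ exponentials $e^{p_j/c}$, with distinct $j$. For $k\le n$ the highest possible monomial is therefore $e^{(p_1+\dots+p_k)/c}$. Its coefficient is
\[
C_k=\pm\det(L_{\bar ij})_{i,j\le k}\prod_{j\le k}\bv(\bar\eta,q_j).
\]
Up to nonzero row and column factors, this determinant is $\det\phi(z+\xi,q_i-q_j+\mu)$. By the Frobenius formula the latter equals
\[
\vth'(0)^k\,\frac{\vth(z+\xi+k\mu)}{\vth(z+\xi)}\,\frac{\prod_{i\ne j}\vth(q_i-q_j)}{\prod_{i,j}\vth(q_i-q_j+\mu)},
\]
so $C_k\not\equiv0$. The exponent vectors of the leading monomials form a unitriangular matrix. Hence the leading coefficient of $\det(\partial I_k/\partial p_i)$ is $c^{-n}C_1\cdots C_n\not\equiv0$.
\end{proof}

\subsection{Quantum integrals of motion}
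Attach labels $u_1,u_2,\dots$ to the factors of a tensor power of $V$. Let $\cR_i(u_i-u_{i+1})$ act on the factors $i,i+1$ and exchange their labels. Let $X_1(-u_1)$, where $X=\hat U$ or $X=K(\cdot|\mu-\eta,\tilde\nu)$, change the sign of the first label. Equations (\ref{YB}) and (\ref{RE}) are the braid relations of the group of signed permutations. Thus the product along a reduced word depends only on the signed permutation and on the initial labels.

Consider the strings $[z]_k=(z-\frac{k-1}2\hbar,\dots,z+\frac{k-1}2\hbar)$ with step $\hbar$. Let $X^{(k)}(z)$ be the operator of $(u_1,\dots,u_k)\mapsto(-u_k,\dots,-u_1)$ with initial labels $[-z]_k$. Let $\cR^{km}(z-w)$ be the operator of the block transposition $([z]_k,[w]_m)\mapsto([w]_m,[z]_k)$.

If $\varpi$ is one of these permutations and $\sigma_i$ exchanges neighbours inside a string, then $\varpi\sigma_i=\sigma_{i'}\varpi$, and lengths add on both sides. So the operator of $\varpi$ maps $\ker\cR_i(-\hbar)$ into $\ker\cR_{i'}(-\hbar)$. By Lemma \ref{lR}, these operators descend to the exterior powers, viewed as quotients of tensor powers. We keep the same notation on the quotients and set
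\[
t_k(z)=\tr_{\wedge^kV}\big(K^{(k)}(z^*)\,\hat U^{(k)}(z)\big),\qquad z^*=-z-n\hbar.
\]

\begin{theor}\label{thQ}
For all $k,m\le N$ we have $[t_k(z),t_m(w)]=0$. The operator $t_1(z)$ is (\ref{tr}), and the classical limit of $\hbar^{k(k-1)}t_k(z)$ is $I_k(z)$.
\end{theor}
\begin{proof}
We need three identities. The first is
\begin{equation}\label{fRE}
\begin{aligned}
&\cR^{km}(z-w)X_1^{(k)}(z)\cR^{mk}(z+w)X_1^{(m)}(w)\\
&\qquad=X_1^{(m)}(w)\cR^{km}(z+w)X^{(k)}_1(z)\cR^{mk}(z-w).
\end{aligned}
\end{equation}
It holds because both sides are reduced words of the same signed permutation.

Second, $\cR^{mk}(-z)\cR^{km}(z)$ is the scalar $\varrho(z)=\prod(\wp(\hbar)-\wp(z+\alpha-\beta))$, with $\alpha\in[0]_k$ and $\beta\in[0]_m$. This scalar is even in $z$ and symmetric in $k,m$.

Third, for $Z\in{\rm End}\wedge^kV$,
\begin{equation}\label{fc}
\tr_2\big(\cR^{km}(-z-N\hbar)Z_1\cR^{mk}(z)\big)=\rho^{km}\,\tr Z.
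\end{equation}
Indeed, on tensor powers each factor of one string crosses each factor of the other twice, with arguments adding up to $-N\hbar$. Taking traces from the last factor onwards, each use of (\ref{cross}) removes one such pair of crossings. To pass to the quotient, lift $Z$ to an operator on $V^{\otimes k}$ that annihilates the kernel of $V^{\otimes k}\to\wedge^kV$.

Now put
\[
\mathcal U=\hat U_1^{(k)}(z)\cR^{mk}(z+w)\hat U_1^{(m)}(w),\qquad
\mathcal K=K_1^{(m)}(w^*)\cR^{km}(z^*+w^*)K_1^{(k)}(z^*).
\]
Define $\mathcal U'$ and $\mathcal K'$ by exchanging $(k,z)$ with $(m,w)$. Since $z^*+w^*=-z-w-N\hbar$, identity (\ref{fc}) gives
\[
\tr\,\mathcal{KU}=\rho^{km}t_k(z)t_m(w),\qquad\tr\,\mathcal K'\mathcal U'=\rho^{km}t_m(w)t_k(z).
\]
Apply (\ref{fRE}) to $\hat U$ at $(z,w)$ and to $K$ at $(z^*,w^*)$. With $\varrho=\varrho(z-w)$,
\begin{align*}
\varrho\,\tr\,\mathcal{KU}&=\tr\big(\mathcal K\,\cR^{mk}(w-z)\,\cR^{km}(z-w)\,\mathcal U\big)\\
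&=\tr\big(\cR^{km}(w-z)\,\mathcal K'\mathcal U'\,\cR^{mk}(z-w)\big)=\varrho\,\tr\,\mathcal K'\mathcal U'.
\end{align*}
Only a numerical matrix was moved around the trace. This proves commutativity.

Finally, $\hbar\cR\to P$ as $\hbar\to0$. So $\hbar^{k(k-1)/2}X^{(k)}$ tends to $(-1)^{k(k-1)/2}$ times the $k$-th exterior power of the classical limit of $X$. The two signs cancel in $t_k$.
\end{proof}

\subsection{Exceptional values of the constants}\label{exc}
The matrix $\hat U$ is holomorphic in $\xi$. By (\ref{tv}), $K^+$ and $L$ extend holomorphically to $2(\eta-\mu)\in\Gamma$. So (\ref{gauge}), (\ref{cRE}) and the commutativity statements extend by continuity to the values $2\xi\in\Gamma$ and $2(\eta-\mu)\in\Gamma$. The same is true of the fact that $\tr\mL(z)-\phi(z+\xi,\mu)H$ is independent of $p,q$. The proof of independence is unchanged. The condition $2\xi\notin\Gamma$ is needed only for the formulas involving $S$ or $K^-$ and for the additive constant in (\ref{Hq}).

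\section{The one-body case}\label{s6}

\subsection{Reproducing the ${\rm BC}_1$ results}
\paragraph{Four constants.} Let $n=1$ and take $\xi=0$ in (\ref{U}). Then $V$ consists of even functions, so $g(-z)=\sigma_1g(z)$ with the Pauli matrix $\sigma_1$. Hence $U(z)=g(z)^{-1}\bar L(z)\sigma_1g(z)$. Replace $c$ by $2c$ and shift $p$ so that $e^{p/2c}$ changes sign. Then $\bar L\sigma_1$ becomes the four-constant Lax matrix of \cite{MZ}. Since $f_1=\theta_2(2x|2\tau)$ and $f_2=\theta_3(2x|2\tau)$, the matrix $g(z)^{-1}$ is proportional to their $\Xi(z)$. Equation (\ref{cRE}) is then their quadratic reflection equation, which encodes the ${\rm BC}_1$ Sklyanin brackets.

\paragraph{Eight constants.} Now let $n=1$ and $\xi=-\eta$. The constant $\mu$ is auxiliary and may be chosen generic. From (\ref{L}) and (\ref{tv}),
\[
L_{\bar jj}=-\phi(z-\eta,\mu)v(\eta,q_j),\qquad
L_{\bar j\bar j}=v(\eta,q_j)\phi(z-\eta,2q_j+\mu)-\tv\big(z,q_j+\tfrac\mu2\big).
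\]
The last expression has type $2z$ in $q_j$, and its poles at $2q_j+\mu\in\Gamma$ cancel. Comparing residues at the half-periods shows that it equals $\phi(z-\eta,\mu)v(z,q_j)$. Therefore
\[
\mL(z)=\phi(z-\eta,\mu)\,\sigma_1\mL^{\rm Ch}(z)\,\sigma_1,
\]
where $\mL^{\rm Ch}$ is Chalykh's matrix as written in \cite{MZ}. So the eight-constant model is a single gyrostat with the closed brackets (\ref{SS}).

\subsection{Mixed brackets of the coupled gyrostats}
Let $\mathcal R$ be the ring of elliptic functions of $q$ with poles only at half-periods. Put $X_\pm=v(\eta,\pm q)e^{\pm p/2c}$. The gyrostat variables ${\sf S}_0,\dots,{\sf S}_3$ of \cite{MZ} lie in $\mathcal R[X_+,X_-]$, and ${\sf S}_0=(X_++X_-)/2$. The variables $\bar X_\pm$ and $\bar{\sf S}_a$ of the second gyrostat are defined in the same way with the constants $\bar\eta,\bar\nu$.

\begin{predl}
Suppose that all $\nu_a,\bar\nu_a$ are nonzero and $\eta-\bar\eta\notin\mathbb Q+\tau\mathbb Q$. Then $\{{\sf S}_0,\bar{\sf S}_0\}$ is not a polynomial in the ${\sf S}_a$ and $\bar{\sf S}_b$.
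\end{predl}
\begin{proof}
Write $v=v(\eta,q)$ and $\bv=\bv(\bar\eta,q)$. The coefficient of $e^{p/c}$ in the bracket is $(v\bv'-v'\bv)/8c$, which has type $2(\eta+\bar\eta)$.

Put $X^{[k]}=X_+^k$ for $k\ge0$ and $X^{[k]}=X_-^{-k}$ for $k<0$, and define $\bar X^{[m]}$ likewise. Since $X_+X_-$ and $\bar X_+\bar X_-$ lie in $\mathcal R$, any polynomial in ${\sf S}_a,\bar{\sf S}_b$ is a finite sum $\sum h_{km}X^{[k]}\bar X^{[m]}$ with $h_{km}\in\mathcal R$. The terms containing $e^{p/c}$ have $k+m=2$ and type $2(k\eta+m\bar\eta)$. Their multipliers under $q\to q+\tau$ are pairwise distinct, so only $k=m=1$ can contribute to the bracket.

Thus $(\log(\bv/v))'=8c\,h_{11}\in\mathcal R$, and $\bv/v$ has no zeros or poles away from the half-periods. At the half-periods both $v$ and $\bv$ have simple poles. So $\bv/v$ is a nonzero entire function of type $2(\bar\eta-\eta)\notin\Gamma$, which is impossible.
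\end{proof}

\section{Appendix: elliptic functions}
\renewcommand{\theequation}{A.\arabic{equation}}

\paragraph{Basic identities.} The function $\phi(z,\cdot)$ has type $z$ and residue $1$ at $0$, and
\begin{equation}\label{A1}
\begin{gathered}
\phi(z,x+2\om_a)=e^{-4\pi iz\om_a'}\phi(z,x),\qquad\phi(-z,-x)=-\phi(z,x),\\
\phi(z,x)\phi(z,-x)=\wp(z)-\wp(x).
\end{gathered}
\end{equation}
The function $v(z,\cdot)$ has type $2z$ and at most simple poles at the half-periods, and
\begin{equation}\label{A2}
\mathop{\rm Res}_{x=-\om_a}v(z,x)=\nu_ae^{4\pi iz\om_a'},\qquad v(-z,-x)=-v(z,x).
\end{equation}
With a certain invertible linear transform $\breve\nu$ of $\nu$, one has (see the Appendix of \cite{MZ})
\begin{equation}\label{A3}
v(z,x)v(z,-x)=\sum_{a=0}^3\big(\breve\nu_a^2\wp(z+\om_a)-\nu_a^2\wp(x+\om_a)\big).
\end{equation}
For $z_\pm=z\pm w$,
\begin{equation}\label{A4}
\begin{aligned}
&v(w,-y)\phi(z_+,x+y)+v(z,y)\phi(z_+,x-y)+v(z,x)\phi(z_-,y-x)\\
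&\qquad=v(w,x)\phi(z_-,x+y).
\end{aligned}
\end{equation}
Indeed, both sides have type $z_+$ in $x$ and equal residues at $x=\pm y$ and $x=-\om_a$.

\paragraph{Proof of Lemma \ref{lKH}.} Put $b(x)=\phi(\hbar,-x)$ and $k(x)=-v(\kappa,x)$. Expand both sides of (\ref{REf}), moving group elements to the right. The coefficients of $1$, $\sigma s\sigma$, $s\sigma s$ and $\sigma s\sigma s$ agree term by term.

For $\sigma s$, cancelling $b(y-x)k(y)$ leaves (\ref{A4}). For $s\sigma$, cancelling $k(x)b(x+y)$ leaves (\ref{A4}) with $(x,y)$ replaced by $(y,-x)$.

The coefficients of $\sigma$ on the two sides are $b(y-x)E(x,y)$ and $b(y-x)E(y,x)$, where
\begin{align*}
E&=v(w,y)\big[v(z,y)\phi(z_+,x-y)+v(z,x)\phi(z_-,y-x)\big]+k(y)k(-y)\phi(z_+,x+y)\\
&=v(w,x)v(w,y)\phi(z_-,x+y)+\big[k(y)k(-y)-v(w,y)v(w,-y)\big]\phi(z_+,x+y)
\end{align*}
by (\ref{A4}). The last bracket is independent of $y$ by (\ref{A3}), so $E$ is symmetric.

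The coefficients of $s$ are $k(x)\tilde E(x,y)$ and $k(x)\tilde E(-x,y)$, where
\begin{align*}
\tilde E&=\phi(z_-,y-x)\big[v(w,-x)\phi(z_+,x+y)+v(z,x)\phi(z_+,y-x)\big]+v(z,y)b(y-x)b(x-y)\\
&=v(w,y)\phi(z_-,y-x)\phi(z_-,y+x)+v(z,y)\big(\wp(\hbar)-\wp(z_-)\big)
\end{align*}
by (\ref{A1}) and by (\ref{A4}) with $x$ and $y$ exchanged. This is even in $x$. \hfill$\scriptstyle\blacksquare$

\end{document}
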